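\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\hh{\mathcal{H}}
\def\hw{\mathcal{W}}
\def\hr{\mathcal{R}}
\def\zz{\mathbb{Z}}

\begin{document}

\title{Minimum codegree thresholds for spanning spheres in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>k\geq 3$ be integers. A spanning sphere in a $k$-uniform hypergraph on $n$ vertices is a set of edges that covers every vertex and triangulates the $(k-1)$-dimensional sphere. For graphs, the same definition gives a Hamilton cycle. Georgakopoulos, Haslegrave, Montgomery and Narayanan conjectured that minimum codegree above $n/k$ forces a spanning sphere. We disprove this conjecture. For every $k$ and all large $n$, we construct a $k$-uniform hypergraph with minimum codegree at least $n/(4\log_2k)^{24}$ in which every tight component misses linearly many vertices. This also disproves the weaker conjecture of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia on spanning tight components, and shows that both thresholds are $k^{-o(1)}n$.
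\end{abstract}

\section{Introduction}

\subsection{Background}

Dirac \cite{Dirac} showed that a graph on $n\geq3$ vertices with minimum degree at least $n/2$ is Hamiltonian. The search for hypergraph versions of this theorem is guided by two questions. Which minimum degree forces a given spanning structure, and what are the obstacles just below that degree? A survey can be found in \cite{Zhao}.

A \emph{$k$-graph} $\hh$ on a vertex set $V$ is a family of $k$-subsets of $V$, called edges. The \emph{minimum $\ell$-degree} $\delta_\ell(\hh)$ is the largest $m$ such that every $\ell$-subset of $V$ lies in at least $m$ edges, and $\delta_{k-1}(\hh)$ is the \emph{minimum codegree}. The \emph{neighbourhood} of a $(k-1)$-set $S$ consists of the vertices $x$ with $S\cup\{x\}\in\hh$.

One way to generalize a Hamilton cycle is to keep its cyclic order. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found the asymptotic codegree threshold for tight Hamilton cycles, and K\"uhn, Mycroft and Osthus \cite{KMO} completed the picture for all $\ell$-cycles. For $\ell\geq k/2$, Treglown and Zhao \cite{TZ1,TZ2} determined the exact $\ell$-degree threshold for perfect matchings. Wang and You \cite{WY} proved that, when $k\geq7$, the same degree forces a Hamilton $(\ell,k-\ell)$-cycle. The recent proof of Feige's conjecture has led to the matching threshold for every $\ell$; see \cite{HLWY,MS}. In these results the obstacles are of two kinds. In a \emph{space barrier} every edge meets a small set, and in a \emph{divisibility barrier} every edge satisfies a fixed congruence.

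Another way is to keep the topology, since a Hamilton cycle is a triangulated circle through all the vertices. A \emph{spanning sphere} in a $k$-graph is a set of edges that covers every vertex and generates a simplicial complex homeomorphic to $\mathbb{S}^{k-1}$. Answering a question of Gowers, Georgakopoulos, Haslegrave, Montgomery and Narayanan \cite{GHMN} proved that codegree $n/3+o(n)$ forces a spanning sphere in a $3$-graph. They proposed the following common extension of their theorem and Dirac's.

\begin{conj}[\cite{GHMN}]\label{conj-sphere}
Every $k$-graph $\hh$ on $n>k$ vertices with $\delta_{k-1}(\hh)>n/k$ contains a spanning sphere.
\end{conj}

Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia \cite{ILMPS} proved that codegree $n/2+o(n)$ suffices for every $k$. They also singled out a necessary step towards Conjecture \ref{conj-sphere}. Call two edges \emph{adjacent} if they share $k-1$ vertices. The connected classes of this relation are the \emph{tight components} of $\hh$, and a component is \emph{spanning} if its edges cover $V$. The facets of a triangulated connected manifold always lie in a single tight component.

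\begin{conj}[\cite{ILMPS}]\label{conj-comp}
Every $k$-graph $\hh$ on $n>k$ vertices with $\delta_{k-1}(\hh)>n/k$ has a spanning tight component.
\end{conj}

Conjecture \ref{conj-comp} holds for $k=3$ \cite{GHM}, and Di Braccio, Hearn, Lada, Neve and Zhang \cite{DHLNZ} recently proved it for $k=4$.

\subsection{Main results and related constructions}

The value $n/k$ comes from a divisibility barrier. Split $V$ into $k$ nearly equal parts and label them by the elements of $\zz_k$. Fix a residue different from $0+1+\dots+(k-1)$, and take as edges the $k$-sets whose labels sum to this residue. The codegree is $n/k-O(k)$. Adjacent edges meet each part in the same number of vertices, and no edge meets all $k$ parts. Hence every tight component misses a part.

We show that this construction is far from optimal when $k$ is large.

\begin{thm}[Main Result]\label{thm-main}
For every $k\geq3$ and all sufficiently large $n$, there is a $k$-graph $\hh$ on $n$ vertices with
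\[
\delta_{k-1}(\hh)\geq \frac{n}{(4\log_2k)^{24}}
\]
in which every tight component misses at least $n/(8k\log_2k)$ vertices.
\end{thm}

In particular, $\hh$ contains no spanning triangulation of any connected $(k-1)$-manifold, nor one that covers all but $o(n)$ vertices.

Let $s_k$ be the infimum of the reals $\delta$ such that every sufficiently large $n$-vertex $k$-graph of codegree at least $\delta n$ contains a spanning sphere. Define $t_k$ in the same way for spanning tight components. The conjectures predict $s_k=t_k=1/k$. Since $(4\log_2k)^{24}<k$ for $k\geq2^{240}$, Theorem \ref{thm-main} and the upper bound in \cite{ILMPS} give the following.

\begin{cor}\label{cor-main}
Conjectures \ref{conj-sphere} and \ref{conj-comp} are false for all $k\geq 2^{240}$. Moreover,
\[
(4\log_2k)^{-24}\leq t_k\leq s_k\leq 1/2
\]
for all $k\geq3$, so both thresholds are $k^{-o(1)}$ as $k\to\infty$.
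\end{cor}

We have not optimized the exponent $24$. We do not know whether $s_k$ and $t_k$ tend to zero, or the least $k$ for which the conjectures fail.

It may help to see what a counterexample has to overcome. Suppose that a $k$-graph of positive codegree has no spanning tight component. Colour each component by a vertex that it misses, and give each $(k-1)$-set the colour of the edges containing it. Two $(k-1)$-sets that share $k-2$ vertices and have different colours must have disjoint neighbourhoods. So if the $(k-1)$-subsets of some $k$-set receive $k$ different colours, then the codegree is at most $n/k$. This happens whenever only $k$ colours are used. It also happens if the vertices are ordered and each set is coloured by the first vertex outside it. We therefore need a rule that selects a vertex outside a given set and has few possible outcomes under a small change of that set. Our rule is a binary search that uses a different threshold at each level.

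Two of the tools are borrowed. Recovering the label of a deleted vertex from a sum is the mechanism of the divisibility barriers above. Separating a word from a short list of rivals by values of a polynomial is the device behind Linial's colour reduction \cite{Linial}. The thought that few colours might suffice locally was suggested by a Sperner labelling of Mirzakhani and Vondr\'ak \cite{MV}, although we do not use their result.

\subsection{Proof of Theorem \ref{thm-main}}

Our $k$-graph has two kinds of vertices. A set $W$ is split into classes, and every tight component will avoid one of them. The other vertices supply the codegree, and the sum of their labels serves as a memory that helps to identify the avoided class. The next definition states what this memory has to do.

\begin{defn}\label{def-scheme}
Let $W=\bigcup_{c\in C}W_c$ be a partition of a finite set, and let $\hw$ be the family of subsets of $W$ of size at most $k-1$. A \emph{$q$-scheme} for this partition consists of a finite abelian group $\Gamma$, a set $A\subseteq\Gamma$ with $|A|\leq q$, and maps
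\[
\kappa\colon\hw\times\Gamma\to C,\qquad \alpha\colon\hw\times\Gamma\to A
\]
such that for all $Z\in\hw$ and $\sigma\in\Gamma$,
\begin{itemize}
\item[(S1)] $Z\cap W_{\kappa(Z,\sigma)}=\emptyset$;
\item[(S2)] $\kappa\bigl(Z\setminus\{z\},\,\sigma+\alpha(Z,\sigma)\bigr)=\kappa(Z,\sigma)$ for every $z\in Z$.
\end{itemize}
\end{defn}

We call the elements of $\Gamma$ \emph{states} and those of $A$ \emph{moves}. Condition (S2) says that one move, chosen before we know which vertex of $Z$ will be deleted, keeps the selected class unchanged.

Theorem \ref{thm-main} follows from two statements. The first provides a scheme with few moves, and the second turns any scheme into a $k$-graph.

\begin{thm}[Scheme]\label{thm-scheme}
Let $k\geq3$ and $D=\lceil\log_2k\rceil$. Every partition of a finite set into $D2^D$ classes has a $q$-scheme with $q=32(D+1)^8$.
\end{thm}

\begin{thm}[Realization]\label{thm-real}
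Suppose that $W=\bigcup_{c\in C}W_c$ has a $q$-scheme, and let $U$ be a finite set disjoint from $W$. Then there is a $k$-graph $\hh$ on $U\cup W$ with
\[
\delta_{k-1}(\hh)\geq \frac{|U|}{36q^3}-k
\]
in which every tight component is disjoint from some class $W_c$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $|W|=\lfloor n/2\rfloor$ and $|U|=\lceil n/2\rceil$, and split $W$ into $D2^D$ classes whose sizes differ by at most one. Theorems \ref{thm-scheme} and \ref{thm-real} give a $k$-graph of codegree at least $n/(72q^3)-k$ in which every tight component misses a class. Since $D+1\leq2\log_2k$ for $k\geq3$,
\[
72q^3=72\cdot2^{15}(D+1)^{24}<(2D+2)^{24}\leq(4\log_2k)^{24}.
\]
Also $D2^D<4k\log_2k$. Hence for large $n$ the codegree is as claimed, and every class has at least $n/(8k\log_2k)$ vertices.
\end{proof}

\subsection{Preliminaries and notation}

We write $[m]=\{1,\dots,m\}$, and $Y\triangle Y'$ for the symmetric difference. Empty sums are zero. Tight components will be controlled through the following observation.

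\begin{prop}\label{prop-colour}
Colour the $(k-1)$-subsets of the vertex set of a $k$-graph. Suppose that for every edge, all its $(k-1)$-subsets have the same colour, and assign this colour to the edge. Then every tight component is monochromatic.
\end{prop}

\begin{proof}
Adjacent edges have a common $(k-1)$-subset.
\end{proof}

Theorem \ref{thm-scheme} is proved in Section \ref{sec-scheme} and Theorem \ref{thm-real} in Section \ref{sec-real}. The two sections are independent.

\section{Schemes with Few Moves}\label{sec-scheme}

Fix $k\geq3$ and $D=\lceil\log_2k\rceil\geq2$. Put $B=\{0,1\}^D$, and index the classes by $C=B\times[D]$. For $b\in B$, the $D$ classes $W_{(b,1)},\dots,W_{(b,D)}$ form the \emph{block} $b$. The \emph{load} of $Y\subseteq W$ on this block is
\[
n_b(Y)=\sum_{j=1}^D|Y\cap W_{(b,j)}|.
\]

The first lemma selects a lightly loaded block, in such a way that the sets near a given set select few different blocks.

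\begin{lem}[Selection Lemma]\label{lem-select}
There is a map $\beta\colon\hw\to B$ such that for every $Y\in\hw$,
\begin{itemize}
\item[(i)] $n_{\beta(Y)}(Y)<D$;
\item[(ii)] for every integer $h\geq1$, the set $\{\beta(Y')\colon Y'\in\hw,\ |Y\triangle Y'|\leq2h\}$ has at most $(D+1)^{2h}$ elements.
\end{itemize}
\end{lem}

Fix such a map $\beta$. The second lemma gives each set a name of $D$ symbols. The first $h$ symbols determine the selected block among nearby sets, and the whole name determines it outright.

\begin{lem}[Naming Lemma]\label{lem-name}
There are an abelian group $F$ with $|F|\leq16(D+1)^6$ and maps $\nu_1,\dots,\nu_D\colon\hw\to F$ with the following property. Let $h\in[D]$ and $Y,Y'\in\hw$, and suppose that $\nu_i(Y)=\nu_i(Y')$ for all $i\leq h$. If $h=D$ or $|Y\triangle Y'|\leq2h$, then $\beta(Y)=\beta(Y')$.
\end{lem}

The scheme writes a name into the memory, one symbol for each deleted vertex. At every moment, the part already written is long enough to make up for the vertices lost so far.

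\begin{proof}[Proof of Theorem \ref{thm-scheme}]
Let $Y\in\hw$. By Lemma \ref{lem-select} (i), $Y$ avoids one of the $D$ classes in the block $\beta(Y)$. Let $j(Y)\in[D]$ be the least index of such a class, and put $c(Y)=(\beta(Y),j(Y))$. Thus
\begin{equation}\label{eq-avoid}
Y\cap W_{c(Y)}=\emptyset.
\end{equation}

Let $\Gamma=\zz_D\times\zz_D\times F^D$, where the elements of $\zz_D$ are represented by $1,\dots,D$. Write a state as $\sigma=(h,j,w_1,\dots,w_D)$. We say that $Y\in\hw$ is a \emph{witness} for $(Z,\sigma)\in\hw\times\Gamma$ if
\begin{itemize}
\item[(a)] $Z\subseteq Y$;
\item[(b)] $j(Y)=j$, and $\nu_i(Y)=w_i$ for all $i\leq h$;
\item[(c)] $h=D$ or $|Y\setminus Z|\leq h$.
\end{itemize}

\begin{claim}\label{claim-witness}
If $Y$ and $Y'$ are witnesses for the same pair, then $c(Y)=c(Y')$.
\end{claim}

\begin{proof}
By (b), $j(Y)=j(Y')$, and the names of $Y$ and $Y'$ agree in their first $h$ symbols. If $h<D$, then (a) and (c) give $|Y\triangle Y'|\leq|Y\setminus Z|+|Y'\setminus Z|\leq2h$. So Lemma \ref{lem-name} gives $\beta(Y)=\beta(Y')$.
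\end{proof}

We may therefore define
\[
\kappa(Z,\sigma)=
\begin{cases}
c(Y)&\text{if $(Z,\sigma)$ has a witness $Y$,}\\
c(Z)&\text{if $(Z,\sigma)$ has no witness.}
\end{cases}
\]
In both cases $\kappa(Z,\sigma)=c(Y)$ for a set $Y\supseteq Z$, so (S1) follows from \eqref{eq-avoid}.

Next we define $\alpha(Z,\sigma)=\sigma'-\sigma$ by describing the new state $\sigma'$. There are three cases. In each of them $z$ is an arbitrary vertex of $Z$, and $\sigma'$ does not depend on $z$.

\medskip
\noindent{\bf Case 1.} $(Z,\sigma)$ has no witness.

Put $Y=Z$. Obtain $\sigma'$ from $\sigma$ by replacing its first three coordinates by $1$, $j(Y)$ and $\nu_1(Y)$. Since $|Y\setminus(Z\setminus\{z\})|=1$, the set $Y$ is a witness for $(Z\setminus\{z\},\sigma')$.

\medskip
\noindent{\bf Case 2.} $(Z,\sigma)$ has a witness and $h<D$.

Fix one witness $Y$. Obtain $\sigma'$ by replacing $h$ by $h+1$ and $w_{h+1}$ by $\nu_{h+1}(Y)$. Since $|Y\setminus(Z\setminus\{z\})|\leq h+1$, the set $Y$ is a witness for $(Z\setminus\{z\},\sigma')$.

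\medskip
\noindent{\bf Case 3.} $(Z,\sigma)$ has a witness $Y$ and $h=D$.

Put $\sigma'=\sigma$. Condition (c) holds automatically, so $Y$ is again a witness for $(Z\setminus\{z\},\sigma')$.

\medskip
In all three cases $\kappa(Z\setminus\{z\},\sigma')=c(Y)=\kappa(Z,\sigma)$, which is (S2).

Let $A$ be the set of moves used. A move in Case 1 or Case 3 is zero outside the first three coordinates, so there are at most $D^2|F|$ of them. A move in Case 2 adds $1$ to $h$ and changes at most one other coordinate, which is one of the $w_i$. There are at most $D|F|$ such moves. Hence $|A|\leq2D^2|F|\leq32(D+1)^8$.
\end{proof}

\subsection{Proof of the Selection Lemma}

For $Y\in\hw$ and $d\in[D]$, let
\[
L_d(Y)=\{b\in B\colon n_b(Y)<d\}.
\]
Then $L_1(Y)\subseteq\dots\subseteq L_D(Y)$. Moreover $L_1(Y)\neq\emptyset$, because $|Y|<k\leq|B|$. For a binary word $u$ of length $d-1$, define
\[
\epsilon_Y(u)=
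\begin{cases}
0&\text{if some member of $L_d(Y)$ begins with $u0$,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $\beta(Y)=b_1\cdots b_D$ be given recursively by $b_d=\epsilon_Y(b_1\cdots b_{d-1})$.

For (i), we show by induction on $d$ that some member of $L_d(Y)$ begins with $b_1\cdots b_d$. Put $u=b_1\cdots b_{d-1}$. Some $b\in L_d(Y)$ begins with $u$: for $d=1$ this holds because $L_1(Y)\neq\emptyset$, and for $d>1$ it follows from the induction hypothesis and $L_{d-1}(Y)\subseteq L_d(Y)$. If $b_d=0$, the assertion is the definition of $\epsilon_Y(u)$. If $b_d=1$, then $b$ does not begin with $u0$, so it begins with $u1$. This completes the induction. Taking $d=D$ gives $\beta(Y)\in L_D(Y)$, which is (i).

For (ii), let $Y'\in\hw$ satisfy $|Y\triangle Y'|\leq2h$. A block $b$ lies in $L_d(Y)\triangle L_d(Y')$ for at most $|n_b(Y)-n_b(Y')|$ values of $d$, and
\[
\sum_{b\in B}|n_b(Y)-n_b(Y')|\leq|Y\triangle Y'|\leq2h.
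\]
Thus $L_d(Y)\neq L_d(Y')$ for at most $2h$ values of $d$. For every other $d$, the functions $\epsilon_Y$ and $\epsilon_{Y'}$ agree on all words of length $d-1$. Write $\beta(Y')=b_1'\cdots b_D'$. It follows that
\[
I(Y')=\{d\in[D]\colon b_d'\neq\epsilon_Y(b_1'\cdots b_{d-1}')\}
\]
has at most $2h$ elements. Given $Y$ and $I(Y')$, the digits $b_1',\dots,b_D'$ can be recovered one after another. Since $[D]$ has at most $(D+1)^{2h}$ subsets of size at most $2h$, this proves (ii).\qed

\subsection{Proof of the Naming Lemma}

By Bertrand's postulate there is a prime $p$ with $2(D+1)^3\leq p\leq4(D+1)^3$. Let $F$ be the additive group $\mathbb{F}_p^2$, so that $|F|\leq16(D+1)^6$. For $b\in B$, put
\[
P_b(x)=b_1+b_2x+\dots+b_Dx^{D-1}\in\mathbb{F}_p[x].
\]
If $b\neq b'$, then $P_b$ and $P_{b'}$ agree at fewer than $D$ points of $\mathbb{F}_p$.

Fix $Y\in\hw$, and define its sets of \emph{rivals} by $\hr_D=B\setminus\{\beta(Y)\}$ and
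\[
\hr_h=\{\beta(Y')\colon Y'\in\hw,\ |Y\triangle Y'|\leq2h\}\setminus\{\beta(Y)\}\qquad(1\leq h<D).
\]
By Lemma \ref{lem-select} (ii) and $2^D\leq(D+1)^{2D}$, we have $|\hr_h|\leq(D+1)^{2h}$ for every $h\in[D]$.

Choose $\xi_1,\dots,\xi_D\in\mathbb{F}_p$ independently and uniformly at random. For a given $b\in\hr_h$, the probability that $P_b$ and $P_{\beta(Y)}$ agree at all of $\xi_1,\dots,\xi_h$ is at most $(D/p)^h$. As
\[
\sum_{h=1}^D(D+1)^{2h}\left(\frac Dp\right)^h\leq\sum_{h=1}^D2^{-h}<1,
\]
there is a choice $\xi_1(Y),\dots,\xi_D(Y)$ such that
\begin{equation}\label{eq-separate}
\text{for all $h\in[D]$ and $b\in\hr_h$, some $i\leq h$ has }P_b(\xi_i(Y))\neq P_{\beta(Y)}(\xi_i(Y)).
\end{equation}
Make such a choice for each $Y\in\hw$, and define
\[
\nu_i(Y)=\bigl(\xi_i(Y),\,P_{\beta(Y)}(\xi_i(Y))\bigr).
\]

Now let $h$, $Y$ and $Y'$ be as in the lemma. Equality of the first $h$ symbols implies that $P_{\beta(Y')}$ and $P_{\beta(Y)}$ agree at $\xi_1(Y),\dots,\xi_h(Y)$. By \eqref{eq-separate}, $\beta(Y')$ is not in the set $\hr_h$ of rivals of $Y$. Since $h=D$ or $|Y\triangle Y'|\leq2h$, this forces $\beta(Y')=\beta(Y)$.\qed

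\section{From Schemes to Hypergraphs -- Proof of Theorem \ref{thm-real}}\label{sec-real}

Fix a $q$-scheme $(\Gamma,A,\kappa,\alpha)$, and let $r=|A|$. Each vertex of $U$ will carry a move, and the state of an edge will be the sum of the moves it contains. Deleting a vertex of $U$ from an edge should leave the state recoverable. Deleting a vertex of $W$ should change the state by the move that the scheme prescribes.

We use one checksum for each task. Deleting a vertex of $W$ changes the parity of the number of such vertices, so this parity tells a $(k-1)$-set which checksum to read. The following lemma allows us to set the two checksums independently.

\begin{lem}[Switching Lemma]\label{lem-switch}
There are a finite abelian group $G$ and a map $f\colon G\to A$ such that
\begin{itemize}
\item[(i)] $|f^{-1}(a)|=6r$ for every $a\in A$;
\item[(ii)] for all $t\in G$ and $a,a'\in A$, there is $g\in G$ with $f(g)=a$ and $f(t-g)=a'$.
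\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-real}]
Take $G$ and $f$ from Lemma \ref{lem-switch}, and let
\[
\Omega=\{(g_0,g_1)\in G^2\colon f(g_0)=f(g_1)\}.
\]
Then $|\Omega|=r(6r)^2\leq36q^3$. Give every $x\in U$ a \emph{type} $(g_0(x),g_1(x))\in\Omega$, using each type at least $\lfloor|U|/|\Omega|\rfloor$ times. The move carried by $x$ is
\[
a(x)=f(g_0(x))=f(g_1(x))\in A.
\]
For $M\subseteq U$, define the state and the two checksums of $M$ by
\[
\sigma(M)=\sum_{x\in M}a(x)\in\Gamma,\qquad
\phi_i(M)=\sum_{x\in M}g_i(x)\in G\quad(i=0,1).
\]
Below, whenever we write a vertex set as $Z\cup M$, we mean that $Z\subseteq W$ and $M\subseteq U$, and we let $i\in\{0,1\}$ be the parity of $|Z|$.

Let $\hh$ consist of the $k$-sets $Z\cup M$ with $M\neq\emptyset$ that satisfy
\begin{align}
\phi_i(M)&=0,\label{eq-edge1}\\
f\bigl(-\phi_{1-i}(M)\bigr)&=\alpha\bigl(Z,\sigma(M)\bigr).\label{eq-edge2}
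\end{align}
Since $M\neq\emptyset$, we have $Z\in\hw$, so the right-hand side of \eqref{eq-edge2} is defined.

\begin{claim}\label{claim-degree}
$\delta_{k-1}(\hh)\geq|U|/(36q^3)-k$.
\end{claim}

\begin{proof}
Let $S=Z\cup M$ be a $(k-1)$-set, where $M$ may be empty. Put
\[
g_i=-\phi_i(M),\qquad a=f(g_i),\qquad a'=\alpha\bigl(Z,\sigma(M)+a\bigr).
\]
By Lemma \ref{lem-switch} (ii) with $t=-\phi_{1-i}(M)$, there is $g_{1-i}\in G$ such that
\[
f(g_{1-i})=a\qquad\text{and}\qquad f\bigl(-\phi_{1-i}(M)-g_{1-i}\bigr)=a'.
\]
In particular $(g_0,g_1)\in\Omega$. Let $x\in U\setminus M$ have this type, and put $M'=M\cup\{x\}$. Then $\phi_i(M')=0$ and $\sigma(M')=\sigma(M)+a$. Furthermore,
\[
f\bigl(-\phi_{1-i}(M')\bigr)=a'=\alpha\bigl(Z,\sigma(M')\bigr).
\]
So $S\cup\{x\}\in\hh$. There are at least $\lfloor|U|/|\Omega|\rfloor-(k-1)$ choices for $x$.
\end{proof}

Give each $(k-1)$-set $Z\cup M$ the colour
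\begin{equation}\label{eq-colour}
\kappa\Bigl(Z,\ \sigma(M)+f\bigl(-\phi_i(M)\bigr)\Bigr)\in C.
\end{equation}

\begin{claim}\label{claim-colour}
Every $(k-1)$-subset of an edge $Z\cup M$ has colour $\kappa(Z,\sigma(M))$.
\end{claim}

\begin{proof}
First delete a vertex $x\in M$. The parity $i$ does not change. By \eqref{eq-edge1}, we have $-\phi_i(M\setminus\{x\})=g_i(x)$. Hence the state used in \eqref{eq-colour} is
\[
\sigma(M\setminus\{x\})+f(g_i(x))=\sigma(M\setminus\{x\})+a(x)=\sigma(M),
\]
as required.

Now delete a vertex $z\in Z$. The parity becomes $1-i$. By \eqref{eq-edge2} and (S2), the colour is
\begin{align*}
\kappa\Bigl(Z\setminus\{z\},\ \sigma(M)+f\bigl(-\phi_{1-i}(M)\bigr)\Bigr)
&=\kappa\Bigl(Z\setminus\{z\},\ \sigma(M)+\alpha\bigl(Z,\sigma(M)\bigr)\Bigr)\\
&=\kappa\bigl(Z,\sigma(M)\bigr).\qedhere
\end{align*}
\end{proof}

By Claim \ref{claim-colour} and Proposition \ref{prop-colour}, all edges $Z\cup M$ of a tight component have the same value $c=\kappa(Z,\sigma(M))$. By (S1), none of them meets $W_c$. Together with Claim \ref{claim-degree}, this proves the theorem.
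\end{proof}

\subsection{Proof of the Switching Lemma}

Fix a bijection $\iota\colon\zz_r\to A$. It need not respect the addition in $\Gamma$. Let $G=\zz_r\times\zz_r\times\zz_6$ and $T=\{0,1,3\}\subseteq\zz_6$, and define
\[
f(u,v,s)=
\begin{cases}
\iota(u)&\text{if $s\in T$,}\\
\iota(v)&\text{if $s\notin T$.}
\end{cases}
\]
For each of the six values of $s$, the condition $f(u,v,s)=a$ fixes one of $u,v$ and leaves the other free. This gives (i).

For (ii), write $t=(t_1,t_2,t_3)$. There is $s\in T$ with $t_3-s\notin T$. Indeed, take $s=0$ if $t_3\notin T$, take $s=1$ if $t_3\in\{0,3\}$, and take $s=3$ if $t_3=1$. Now put
\[
g=\bigl(\iota^{-1}(a),\ t_2-\iota^{-1}(a'),\ s\bigr).
\]
Since $s\in T$, the map $f$ reads the first coordinate of $g$, so $f(g)=a$. Since $t_3-s\notin T$, it reads the second coordinate of $t-g$, so $f(t-g)=a'$.\qed

\end{document}
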